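\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cG}{\mathcal G}
\newcommand{\K}{\mathbb K}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\NR}{\mathrm{NR}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dCE}{\mathrm d_{\mathsf{CE}}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Deformation maps via evaluation]{Deformation maps of quasi-twilled Lie algebras via the evaluation cochain}
\author{Claude}
\date{Autonomous unpublished manuscript}

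\begin{abstract}
In this paper, we give a short proof of the theorems of Jiang, Sheng and Tang on the controlling algebras of deformation maps of a quasi-twilled Lie algebra. The brackets are obtained by solving one triangular linear equation, which says that the evaluation of multilinear maps on their arguments satisfies the structure equation of the given Lie algebra. All the generalized Jacobi identities, for both types of deformation maps, then follow from one application of the ordinary Jacobi identity. Voronov's theorem on higher derived brackets is not needed. We also recover the twisted algebras and the cohomologies of deformation maps.
\end{abstract}

\subjclass[2020]{17B38, 17B40, 17B56}
\keywords{quasi-twilled Lie algebra, deformation map, curved $L_\infty$-algebra, evaluation cochain, cohomology}

\maketitle

\tableofcontents

\section{Introduction}

Since the work of Gerstenhaber \cite{Ge} and of Nijenhuis and Richardson \cite{NR}, the study of deformations of a structure usually starts from a controlling algebra, in which the structures of the given kind are the solutions of the Maurer-Cartan equation. For operators on Lie algebras, such algebras were at first found one class at a time; see \cite{TBGS} for relative Rota-Baxter operators.

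Jiang, Sheng and Tang \cite{JST} showed that many of these operators, including modified $r$-matrices \cite{STS} and deformation maps of matched pairs \cite{AM}, are deformation maps of type I or type II of a quasi-twilled Lie algebra. Their main result \cite[Theorems 3.21 and 4.11]{JST} is that type I is controlled by a curved $L_\infty$-algebra with brackets $l_0,l_1,l_2$, and type II by an $L_\infty$-algebra with brackets $l_1,l_2,l_3$. The closest earlier result is due to Fr\'egier and Zambon \cite[Section 2.2]{FZ}, who treated graphs of linear maps in any splitting of a finite-dimensional Lie algebra. There are now versions for associative algebras \cite{DM,LMS}, Leibniz algebras \cite{DMM} and Lie conformal algebras \cite{CMM}.

The difficulty in these results lies in the generalized Jacobi identities. In \cite{FZ,JST}, and still in the recent paper \cite{CMM}, they are supplied by Voronov's theorem on higher derived brackets \cite{Vo}. The shortest complete proof that we know in the literature therefore has three layers. One shows that the Nijenhuis-Richardson bracket is a graded Lie bracket. One checks the axioms of a $V$-data. Finally, following \cite{Vo}, one reduces to equal even arguments by adjoining odd constants, expands the $n$-th Jacobiator, and regroups the resulting binomial sum with the help of those axioms. Other proofs of the last step give more general statements, and use homotopy transfer \cite{Ba} or modules over enveloping algebras \cite{Bo}.

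We give a proof of the generalized Jacobi identities that passes through none of these layers. Let $(\cG,\Omega)$ be a Lie algebra, split as a vector space into $\fa\oplus\fb$, and let $F$ be the space of alternating multilinear maps from $\fa$ to $\fb$. The point $x+f(x)$ of the graph of $f$, viewed as a function of both $f$ and $x$, defines a $\cG$-valued cochain $z$ on $F\oplus\fa$. We define operations $m$ on $F\oplus\fa$ by the equation $z\circ m=\frac12\Omega(z,z)$. Applying this equation twice gives
\[
z\circ(m\circ m)=\tfrac12\Omega(\Omega(z,z),z)=0.
\]
A map is determined by its values, so $z$ can be cancelled and $m\circ m=0$. The $F$-component of $m$ is the controlling algebra. Thus no Jacobiator of the brackets is ever expanded, and the two types of deformation maps differ only in which summand is called $\fa$.

The theorems proved here are those of \cite{JST}; our contribution is the proof. The idea of defining a differential by a structure equation for an evaluation map comes from the AKSZ construction on mapping spaces \cite{AKSZ}; see also \cite{Vo2}. There the source carries a differential given in advance. In our situation $\fa$ need not be a Lie algebra, and the point is that the same equation also determines the operations with values in $\fa$, provided that they are allowed to depend on $F$. We have not found this argument in the literature on deformation maps. It uses the special form of $F$, and it does not prove Voronov's theorem for an arbitrary $V$-data.

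Section \ref{sec:qtl} recalls quasi-twilled Lie algebras and proves three elementary rules for cochains. Section \ref{sec:def} constructs the controlling algebra (Theorem \ref{thm:core}), deduces the main result of \cite{JST} in its original form (Theorem \ref{thm:main}), and describes the cohomology. All vector spaces are over a field $\K$ of characteristic zero and may be infinite-dimensional.

\section{Quasi-twilled Lie algebras and cochains}\label{sec:qtl}

In this section, we fix the notation and collect the rules of calculation that the proof needs.

\begin{defi}(\cite{JST})
A {\bf quasi-twilled Lie algebra} $(\cG,\g,\h)$ consists of a Lie algebra $(\cG,\Omega)$, a Lie subalgebra $\h$, and a vector space complement $\g$ of $\h$.
\end{defi}

The bracket then has five components, $\Omega=\pi+\rho+\mu+\eta+\theta$. For $x,y\in\g$ and $u,v\in\h$, they are given by
\begin{equation}\label{eq:components}
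\begin{split}
\Omega(x+u,y+v)={}&\pi(x,y)+\eta(x,v)-\eta(y,u)\\
&+\mu(u,v)+\rho(x,v)-\rho(y,u)+\theta(x,y),
\end{split}
\end{equation}
where $\pi,\eta$ take values in $\g$ and $\mu,\rho,\theta$ take values in $\h$.

\begin{ex}\label{ex:qtl}
Quasi-twilled Lie algebras with $\theta=0$ are the same as matched pairs of Lie algebras. For another example, let $\mathfrak k$ be a Lie algebra and $\lambda\in\K$. Then $\cG=\mathfrak k\otimes\K[t]/(t^2-\lambda)$ is quasi-twilled, with $\g=\mathfrak k t$ and $\h=\mathfrak k$. Here $\pi=\rho=0$, $\eta=\mu=[\cdot,\cdot]_{\mathfrak k}$ and $\theta=\lambda[\cdot,\cdot]_{\mathfrak k}$.
\end{ex}

Let $W$ and $U$ be graded vector spaces. A {\bf cochain} $\phi\in C^d(W,U)$ is a sequence of graded symmetric linear maps $\phi_n:W^{\otimes n}\to U$, $n\ge0$, of degree $d$. We often omit the index $n$. For a tuple $w=(w_1,\dots,w_n)$ of homogeneous elements and $I\subset\{1,\dots,n\}$, let $w_I$ be the corresponding subtuple and $|w_I|$ its total degree. Sums over $I,J$ or over $I,J,K$ run through the ordered partitions of $\{1,\dots,n\}$ into possibly empty subsets. The Koszul signs of the rearrangements of $w$ into $(w_I,w_J)$ and $(w_I,w_J,w_K)$ are denoted by $\e_{IJ}$ and $\e_{IJK}$. The insertion of a $W$-valued cochain $m$ into $\phi$ is the cochain
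\begin{equation}\label{eq:circ}
(\phi\circ m)(w)=\sum_{I,J}\e_{IJ}\,\phi\big(m(w_I),w_J\big).
\end{equation}
In this notation, the definitions used in \cite{JST} read as follows.

\begin{defi}
A {\bf curved $L_\infty$-algebra} is a graded vector space $F$ with a cochain $l\in C^1(F,F)$ satisfying the generalized Jacobi identities $l\circ l=0$. It is an {\bf $L_\infty$-algebra} if $l_0=0$. An element $T$ of degree $0$ is a {\bf Maurer-Cartan element} if $\sum_{n\ge0}\frac1{n!}l_n(T,\dots,T)=0$.
\end{defi}

We always place the Lie algebra $\cG$ and its subspaces in degree $-1$. Graded symmetric maps on $\cG$ are then alternating maps, and $\Hom(\wedge^k\cG,\cG)$ has degree $k-1$. A map with $k$ arguments is understood to vanish on tuples of any other length. The Nijenhuis-Richardson bracket on $L=\bigoplus_{k\ge1}\Hom(\wedge^k\cG,\cG)$ is
\[
[X,Y]_\NR=X\circ Y-(-1)^{|X||Y|}\,Y\circ X.
\]
For $\phi\in C^d(W,\cG)$ and $z\in C^0(W,\cG)$, define $\Omega(\phi,z)\in C^{d+1}(W,\cG)$ by
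\[
\Omega(\phi,z)(w)=\sum_{I,J}\e_{IJ}\,\Omega\big(\phi(w_I),z(w_J)\big).
\]
The following rules are standard. We prove them in order to fix the signs.

\begin{lem}\label{lem:rules}
Let $m\in C^1(W,W)$, $z\in C^0(W,\cG)$ and $\kappa=\frac12\Omega(z,z)$. Then
\[
{\rm(i)}\ \ z\circ(m\circ m)=(z\circ m)\circ m,\qquad
{\rm(ii)}\ \ \kappa\circ m=\Omega(z\circ m,z),\qquad
{\rm(iii)}\ \ \Omega(\kappa,z)=0.
\]
\end{lem}

\begin{proof}
(i) The terms of $((z\circ m)\circ m)(w)$ in which one $m$ is inside the other add up to $(z\circ(m\circ m))(w)$. The remaining terms are
\[
\sum_{I,J,K}\e_{IJK}(-1)^{|w_I|}\,z\big(m(w_I),m(w_J),w_K\big).
\]
If $a=|w_I|$ and $b=|w_J|$, then exchanging $I$ and $J$ multiplies a term by the sign $(-1)^{ab+(a+b)+(a+1)(b+1)}=-1$. So this sum is zero.

(ii) Note that $z(w_I)=0$ unless $|w_I|=-1$. As $\Omega$ is skew-symmetric, the terms of $\Omega(z,z)$ indexed by $(I,J)$ and $(J,I)$ are equal. Hence $\kappa$ is the sum of those terms in which the first argument goes to the first $z$. Therefore both sides of (ii), evaluated on $w$, equal
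\[
\sum_{I,J,K}\e_{IJK}\,\Omega\big(z(m(w_I),w_J),z(w_K)\big).
\]

(iii) We have $2\Omega(\kappa,z)(w)=\sum_{I,J,K}\e_{IJK}\,\Omega\big(\Omega(z(w_I),z(w_J)),z(w_K)\big)$. Only partitions into three blocks of degree $-1$ contribute, and for these $\e_{IJK}=\e_{JKI}=\e_{KIJ}$. The terms cancel in threes by the Jacobi identity of $\cG$.
\end{proof}

\section{The controlling algebras and cohomologies of deformation maps}\label{sec:def}

In this section, $(\cG,\Omega)$ is a Lie algebra with a vector space decomposition $\cG=\fa\oplus\fb$, and $p:\cG\to\fa$, $q:\cG\to\fb$ are the projections. Neither summand is assumed to be a subalgebra.

\subsection{Deformation maps of types I and II}

In this subsection, we write the two defining equations in a common form.

\begin{defi}(\cite{JST})
For a quasi-twilled Lie algebra $(\cG,\g,\h)$, a linear map $D:\g\to\h$ is a {\bf deformation map of type I} if, for all $x,y\in\g$,
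\[
\mu(Dx,Dy)+\rho(x,Dy)-\rho(y,Dx)+\theta(x,y)=D\big(\pi(x,y)+\eta(x,Dy)-\eta(y,Dx)\big).
\]
A linear map $B:\h\to\g$ is a {\bf deformation map of type II} if, for all $u,v\in\h$,
\[
\pi(Bu,Bv)+\eta(Bu,v)-\eta(Bv,u)=B\big(\mu(u,v)+\rho(Bu,v)-\rho(Bv,u)+\theta(Bu,Bv)\big).
\]
\end{defi}

For a linear map $T:\fa\to\fb$, put
\begin{equation}\label{eq:R}
R_T(x,y)=(q-Tp)\,\Omega(x+Tx,y+Ty),\qquad x,y\in\fa.
\end{equation}
The kernel of $q-Tp$ is the graph $\Gr(T)$, so $R_T=0$ means that $\Gr(T)$ is a subalgebra. By \eqref{eq:components}, the equation of type I is $R_D=0$ for $(\fa,\fb)=(\g,\h)$, and the equation of type II is $R_B=0$ for $(\fa,\fb)=(\h,\g)$.

\begin{ex}(\cite{JST})
For a matched pair, the maps of type II are the deformation maps of \cite{AM}. For the second algebra of Example \ref{ex:qtl}, the maps of type I are the modified $r$-matrices, that is, the solutions of
\[
[Dx,Dy]_{\mathfrak k}-D\big([Dx,y]_{\mathfrak k}+[x,Dy]_{\mathfrak k}\big)=-\lambda[x,y]_{\mathfrak k}.
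\]
\end{ex}

\subsection{The controlling algebra of deformation maps}

In this subsection, we construct a curved $L_\infty$-algebra whose Maurer-Cartan equation is $R_T=0$. Put
\[
F=\bigoplus_{k\ge1}\Hom(\wedge^k\fa,\fb),\qquad W=F\oplus\fa,
\]
where $\Hom(\wedge^k\fa,\fb)$ has degree $k-1$ and $\fa$ has degree $-1$. To give a cochain on $W$ is to give its values on the tuples $(f_1,\dots,f_n,x_1,\dots,x_k)$, graded symmetric in the $f_i\in F$ and alternating in the $x_j\in\fa$. We regard a cochain on $F$ as a cochain on $W$ that vanishes whenever an argument lies in $\fa$.

\begin{defi}
The {\bf evaluation cochain} $z\in C^0(W,\cG)$ is given by
\[
z(x)=x,\qquad z(f,x_1,\dots,x_k)=f(x_1,\dots,x_k),\qquad f\in F,\quad x,x_j\in\fa,
\]
and by zero on all other tuples $(f_1,\dots,f_n,x_1,\dots,x_k)$.
\end{defi}

\begin{lem}\label{lem:cancel}
For every $d\ge0$, the following linear map is bijective:
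\[
C^d(F,F)\oplus C^d(W,\fa)\longrightarrow C^d(W,\cG),\qquad (l,\nu)\longmapsto z\circ(l+\nu).
\]
\end{lem}

\begin{proof}
By \eqref{eq:circ},
\begin{equation}\label{eq:curry}
(z\circ l)(f_1,\dots,f_n,x_1,\dots,x_k)=l(f_1,\dots,f_n)(x_1,\dots,x_k).
\end{equation}
A $\fb$-valued cochain of degree $d$ vanishes on such a tuple unless $k=d+1+\sum_i|f_i|$. So \eqref{eq:curry} shows that $l\mapsto z\circ l$ is a bijection from $C^d(F,F)$ to $C^d(W,\fb)$. Moreover $p(z\circ\nu)=\nu$, because $pz$ is the linear projection $W\to\fa$. The equation $z\circ(l+\nu)=\phi$ therefore has exactly one solution: $\nu=p\phi$, and $z\circ l$ is the $\fb$-valued cochain $\phi-z\circ\nu$.
\end{proof}

\begin{thm}\label{thm:core}
Let $(l,\nu)\in C^1(F,F)\oplus C^1(W,\fa)$ be the unique solution of
\begin{equation}\label{eq:structure}
z\circ(l+\nu)=\tfrac12\Omega(z,z).
\end{equation}
Then $(F,l)$ is a curved $L_\infty$-algebra.
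\end{thm}

\begin{proof}
Put $m=l+\nu$ and $\kappa=\frac12\Omega(z,z)$. By Lemma \ref{lem:rules},
\[
z\circ(m\circ m)=(z\circ m)\circ m=\kappa\circ m=\Omega(z\circ m,z)=\Omega(\kappa,z)=0.
\]
Since $l$ vanishes on arguments from $\fa$, we have $m\circ m=l\circ l+\nu\circ m$, with $l\circ l\in C^2(F,F)$ and $\nu\circ m\in C^2(W,\fa)$. Lemma \ref{lem:cancel} gives $l\circ l=0$.
\end{proof}

It remains to read off the brackets and to compare them with those of \cite{JST}. Embed $F$ in $L$ by letting $f\in F$ vanish whenever an argument lies in $\fb$. Let $P:L\to F$ be the projection that restricts all arguments to $\fa$ and applies $q$ to the value. For homogeneous $f_1,\dots,f_n\in F$, put
\[
\Omega_{f_1\cdots f_n}=(\cdots(\Omega\circ f_1)\circ\cdots)\circ f_n,\qquad
s_i=(-1)^{|f_i|(1+|f_1|+\cdots+|f_{i-1}|)}.
\]
The elements of $F$ vanish on each other's values, so each of the two slots of $\Omega$ accepts at most one $f_i$. Hence $\Omega_{f_1\cdots f_n}=0$ for $n\ge3$.

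\begin{pro}\label{pro:formula}
The brackets of Theorem \ref{thm:core} are
\begin{align}
l_n(f_1,\dots,f_n)&=P\Big(\Omega_{f_1\cdots f_n}-\sum_{i=1}^n s_i\,f_i\circ\Omega_{f_1\cdots\widehat{f_i}\cdots f_n}\Big)\label{eq:explicit}\\
&=P[\cdots[\Omega,f_1]_\NR,\dots,f_n]_\NR.\label{eq:derived}
\end{align}
They vanish for $n\ge4$, and $\sum_{n\ge0}\frac1{n!}l_n(T,\dots,T)=R_T$ for all $T\in\Hom(\fa,\fb)$.
\end{pro}

\begin{proof}
Let $x$ be a tuple of elements of $\fa$. By \eqref{eq:curry} and \eqref{eq:structure}, $l_n(f_1,\dots,f_n)(x)$ is the value of $q\kappa-q(z\circ\nu)$ on $(f_1,\dots,f_n,x)$, where $\nu=p\kappa$.

First, $\kappa(f_1,\dots,f_n,x)=\Omega_{f_1\cdots f_n}(x)$. Indeed, each $z$ accepts at most one $f_i$, so both sides vanish for $n\ge3$. For $n=0,1,2$, both sides are respectively
\begin{equation}\label{eq:three}
\Omega(x),\qquad \sum_{I,J}\e_{IJ}\,\Omega\big(f_1(x_I),x_J\big),\qquad
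\sum_{I,J}\e_{JI}(-1)^{|x_I|}\,\Omega\big(f_1(x_I),f_2(x_J)\big).
\end{equation}
The last sign arises from moving $x_I$ across the odd block $(f_2,x_J)$ on one side, and across the odd element $f_2(x_J)$ on the other.

Next, a term of $q(z\circ\nu)(f_1,\dots,f_n,x)$ vanishes unless exactly one $f_i$ stays outside $\nu$. Bringing this $f_i$ to the front costs $(-1)^{|f_i|(|f_1|+\cdots+|f_{i-1}|)}$. Moving it across the arguments of $\nu$, and back across the value of $\nu$, costs $(-1)^{|f_i|}$. The terms with this $i$ thus add up to
\[
s_i\sum_{I,J}\e_{IJ}\,f_i\big(\nu(f_1,\dots,\widehat{f_i},\dots,f_n,x_I),x_J\big)
=s_i\big(f_i\circ\Omega_{f_1\cdots\widehat{f_i}\cdots f_n}\big)(x).
\]
This proves \eqref{eq:explicit}, and hence $l_n=0$ for $n\ge4$.

For $f,g\in F$ and $X\in L$ we have $g\circ(f\circ X)=0$ and $(f\circ X)\circ g=f\circ(X\circ g)$, again because $f$ and $g$ vanish on each other's values. So applying $[\cdot,f_{n+1}]_\NR$ to the expression in parentheses in \eqref{eq:explicit} gives the same expression for $n+1$. This proves \eqref{eq:derived} by induction.

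Finally, let all $f_i$ be equal to $T$, so that all $s_i=1$. By \eqref{eq:three}, for $x,y\in\fa$,
\begin{equation}\label{eq:graph}
\big(\Omega+\Omega_T+\tfrac12\Omega_{TT}\big)(x,y)=\Omega(x+Tx,y+Ty).
\end{equation}
The sum of \eqref{eq:explicit} over $n$, with coefficients $1/n!$, is $q-Tp$ applied to \eqref{eq:graph}. This is $R_T$.
\end{proof}

We can now state the main result of \cite{JST} in full. In its terminology, $(L,F,P,\Omega)$ is a {\bf curved $V$-data} if $F$ is an abelian subalgebra of the graded Lie algebra $(L,[\cdot,\cdot]_\NR)$ of \cite{NR}, the kernel of $P$ is a subalgebra, and $[\Omega,\Omega]_\NR=0$. It is a {\bf $V$-data} if in addition $P\Omega=0$.

\begin{thm}[{\cite[Theorems 3.21 and 4.11]{JST}}]\label{thm:main}
The following hold for every quasi-twilled Lie algebra $(\cG,\g,\h)$.
\begin{enumerate}
\item[\rm(I)] For $F=\bigoplus_{k\ge1}\Hom(\wedge^k\g,\h)$, the quadruple $(L,F,P,\Omega)$ is a curved $V$-data, and $F$ is a curved $L_\infty$-algebra with
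\[
l_0=\theta,\qquad l_1(f)=[\pi+\rho,f]_\NR,\qquad l_2(f_1,f_2)=[[\mu+\eta,f_1]_\NR,f_2]_\NR,
\]
and $l_n=0$ for $n\ge3$. Its Maurer-Cartan elements are exactly the deformation maps of type I.
\item[\rm(II)] For $F=\bigoplus_{k\ge1}\Hom(\wedge^k\h,\g)$, the quadruple $(L,F,P,\Omega)$ is a $V$-data, and $F$ is an $L_\infty$-algebra with
\begin{gather*}
l_1(f)=[\mu+\eta,f]_\NR,\qquad l_2(f_1,f_2)=[[\pi+\rho,f_1]_\NR,f_2]_\NR,\\
l_3(f_1,f_2,f_3)=[[[\theta,f_1]_\NR,f_2]_\NR,f_3]_\NR,
\end{gather*}
and $l_n=0$ for $n\ge4$. Its Maurer-Cartan elements are exactly the deformation maps of type II.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:core} and Proposition \ref{pro:formula}, for $(\fa,\fb)=(\g,\h)$ and $(\fa,\fb)=(\h,\g)$, give the two algebras and their Maurer-Cartan elements. To sort the components of $\Omega$ we use the usual bidegree count; compare \cite{Uc}. Let the weight of a component of $X\in L$ be the number of its arguments in $\fb$, minus $1$ if its value is in $\fb$. Weights are at least $-1$ and add under $\circ$, and $P$ is the projection onto weight $-1$. So only the part $\Omega^{(n-1)}$ of weight $n-1$ contributes to \eqref{eq:derived}, and for this part $P$ may be omitted. The stated brackets follow from the table
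\[
\begin{array}{c|cccc}
(\fa,\fb)&\Omega^{(-1)}&\Omega^{(0)}&\Omega^{(1)}&\Omega^{(2)}\\ \hline
(\g,\h)&\theta&\pi+\rho&\mu+\eta&0\\
(\h,\g)&0&\mu+\eta&\pi+\rho&\theta
\end{array}
\]
The assertions about $V$-data follow from the same count. There is no weight $-2$, so $F$ is abelian. The kernel of $P$ is the part of nonnegative weight, so it is a subalgebra. Lastly, $[\Omega,\Omega]_\NR=2\,\Omega\circ\Omega=0$ is the Jacobi identity, and $P\Omega=\Omega^{(-1)}=0$ in case (II).
\end{proof}

\begin{rmk}
The $V$-data appear in Theorem \ref{thm:main} only because they are part of the original statement. The classical fact that $[\cdot,\cdot]_\NR$ satisfies the graded Jacobi identity is needed for that clause alone. Neither this fact nor the closure of $\ker P$ under the bracket was used to obtain the controlling algebras.
\end{rmk}

We close this subsection with the algebra that governs deformations of a fixed deformation map \cite[Theorems 3.26 and 4.17]{JST}. The argument is the standard twisting procedure \cite{Get}.

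\begin{cor}\label{cor:twist}
Suppose that $R_T=0$. Then
\[
l_n^T(f_1,\dots,f_n)=\sum_{j\ge0}\frac1{j!}\,l_{n+j}(f_1,\dots,f_n,\underbrace{T,\dots,T}_{j})
\]
defines an $L_\infty$-algebra structure on $F$. A linear map $T':\fa\to\fb$ is a Maurer-Cartan element of $(F,l^T)$ if and only if $R_{T+T'}=0$.
\end{cor}

\begin{proof}
All sums are finite, and $l_0^T=R_T=0$. If $l\circ l$ is evaluated on a tuple $f$ followed by $j$ copies of $T$, then $i$ of these copies enter the inner bracket in $\binom ji$ ways, and they cause no signs. Hence $(l^T\circ l^T)(f)=\sum_j\frac1{j!}(l\circ l)(f,T,\dots,T)=0$. By the binomial formula and Proposition \ref{pro:formula}, $\sum_n\frac1{n!}l_n^T(T',\dots,T')=R_{T+T'}$.
\end{proof}

\subsection{Cohomology of deformation maps}

In this subsection, we identify the differential $l_1^T$ for both types at once.

Suppose that $R_T=0$. The subalgebra $\Gr(T)$ acts on $\cG/\Gr(T)$. Identify $\Gr(T)$ with $\fa$ by $p$, and $\cG/\Gr(T)$ with $\fb$ by $q-Tp$. We obtain a Lie bracket on $\fa$ and a representation of this Lie algebra on $\fb$:
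\[
[x,y]_T=p\,\Omega(x+Tx,y+Ty),\qquad \varrho_T(x)u=(q-Tp)\,\Omega(x+Tx,u).
\]
By \eqref{eq:components}, these are the pairs denoted in \cite{JST} by $(\pi^D,\rho^D)$ for type I and by $(\mu^B,\sigma)$ for type II. Their Chevalley-Eilenberg differential $\dCE^T$ defines the {\bf cohomology of the deformation map} $T$.

\begin{pro}[{\cite[Propositions 3.30 and 4.22]{JST}}]
If $R_T=0$ and $f\in\Hom(\wedge^k\fa,\fb)$ with $k\ge1$, then $l_1^T(f)=(-1)^{k-1}\dCE^Tf$.
\end{pro}

\begin{proof}
Take $f_1=f$ and $f_2=\dots=f_n=T$ in \eqref{eq:explicit}, and sum over $n\ge1$ with coefficients $1/(n-1)!$. On arguments from $\fa$, this gives
\[
l_1^T(f)=(q-Tp)(\Omega_f+\Omega_{fT})-(-1)^{k-1}f\circ\big(\Omega+\Omega_T+\tfrac12\Omega_{TT}\big).
\]
By \eqref{eq:three} and \eqref{eq:graph}, the value of $(-1)^{k-1}l_1^T(f)$ on $(x_1,\dots,x_{k+1})$ is therefore
\begin{multline*}
\sum_i(-1)^{i+1}\varrho_T(x_i)f(x_1,\dots,\widehat{x_i},\dots,x_{k+1})\\
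+\sum_{i<j}(-1)^{i+j}f([x_i,x_j]_T,x_1,\dots,\widehat{x_i},\dots,\widehat{x_j},\dots,x_{k+1}),
\end{multline*}
which is $(\dCE^Tf)(x_1,\dots,x_{k+1})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A. L. Agore and G. Militaru, Classifying complements for Hopf algebras and Lie algebras. \emph{J. Algebra} {\bf 391} (2013), 193--208.

\bibitem{AKSZ} M. Alexandrov, M. Kontsevich, A. Schwarz and O. Zaboronsky, The geometry of the master equation and topological quantum field theory. \emph{Internat. J. Modern Phys. A} {\bf 12} (1997), 1405--1429.

\bibitem{Ba} R. Bandiera, Nonabelian higher derived brackets. \emph{J. Pure Appl. Algebra} {\bf 219} (2015), 3292--3313.

\bibitem{Bo} M. Bordemann, An unabelian version of the Voronov higher bracket construction. \emph{Georgian Math. J.} {\bf 22} (2015), 189--204.

\bibitem{CMM} T. Chtioui, S. Mabrouk and A. Makhlouf, Deformation maps on quasi-twilled Lie conformal algebras. arXiv:2606.28825.

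\bibitem{DMM} A. Das, S. Majhi and R. Mandal, Deformation maps in proto-twilled Leibniz algebras. arXiv:2409.18599.

\bibitem{DM} A. Das and R. Mandal, Quasi-twilled associative algebras, deformation maps and their governing algebras. arXiv:2409.00443.

\bibitem{FZ} Y. Fr\'egier and M. Zambon, Simultaneous deformations of algebras and morphisms via derived brackets. \emph{J. Pure Appl. Algebra} {\bf 219} (2015), 5344--5362.

\bibitem{Ge} M. Gerstenhaber, On the deformation of rings and algebras. \emph{Ann. of Math. (2)} {\bf 79} (1964), 59--103.

\bibitem{Get} E. Getzler, Lie theory for nilpotent $L_\infty$-algebras. \emph{Ann. of Math. (2)} {\bf 170} (2009), 271--314.

\bibitem{JST} J. Jiang, Y. Sheng and R. Tang, Deformation maps of quasi-twilled Lie algebras. arXiv:2405.02532.

\bibitem{LMS} S. Liu, A. Makhlouf and L. Song, Deformation maps of quasi-twilled associative algebras. arXiv:2409.02651.

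\bibitem{NR} A. Nijenhuis and R. W. Richardson, Deformations of Lie algebra structures. \emph{J. Math. Mech.} {\bf 17} (1967), 89--105.

\bibitem{STS} M. A. Semenov-Tian-Shansky, What is a classical $r$-matrix? \emph{Funct. Anal. Appl.} {\bf 17} (1983), 259--272.

\bibitem{TBGS} R. Tang, C. Bai, L. Guo and Y. Sheng, Deformations and their controlling cohomologies of $\mathcal O$-operators. \emph{Comm. Math. Phys.} {\bf 368} (2019), 665--700.

\bibitem{Uc} K. Uchino, Twisting on associative algebras and Rota-Baxter type operators. \emph{J. Noncommut. Geom.} {\bf 4} (2010), 349--379.

\bibitem{Vo} Th. Voronov, Higher derived brackets and homotopy algebras. \emph{J. Pure Appl. Algebra} {\bf 202} (2005), 133--153.

\bibitem{Vo2} Th. Voronov, Vector fields on mapping spaces and a converse to the AKSZ construction. arXiv:1211.6319.

\end{thebibliography}

\end{document}
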